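# Self-intersection numbers of multisections grow linearly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowden proved that the Gromov norm of the self-intersection class of a $k$-multisection of a surface bundle is unbounded in $k$, and asked whether it grows linearly. We prove that it does, with explicit constants. We also solve the problem of Mitsumatsu and Vogt that motivated his theorem: self-intersection numbers of multisections are unbounded for every fixed base genus $g\ge2$ and fibre genus $h\ge2$, already in the product bundle. The maximum in degree $k$ is $k(g-1)$ up to absolute constant factors. As an application, we construct surface bundles with $\sigma/\chi>1/4-\varepsilon$.

## 1. Introduction

All surfaces and bundles are smooth and oriented. A *$k$-multisection* of a bundle $\Sigma_h\to E\to\Sigma_g$ is an embedded surface $S\subset E$, transverse to the fibres, that covers the base with degree $k$. It need not be connected. Its self-intersection number $S^2$ is the value of the vertical Euler class on $S$.

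For $h\ge2$ this defines a class $e^v_k\in H^2(\Gamma_{h,k})$, where $\Gamma_{h,k}$ is the mapping class group of $\Sigma_h$ with $k$ unordered marked points. The simplicial volume of $\Sigma_g$ is $4g-4$ for $g\ge1$, so
$$|S^2|\le(4g-4)\,\|e^v_k\|_\infty. \tag{1}$$

### Previous results

Mitsumatsu and Vogt [MV, Problem 8.12] asked:

> For given $h$ and $g$, is there an upper bound for the self-intersection number of any multisection of any $\Sigma_h$-bundle over $\Sigma_g$?

Morita [Mor] proved that $e^v_1$ is bounded. Bowden [Bow, §4] proved that $\|e^v_k\|_\infty\le k/2$, and that the answer to the question is yes for disjoint unions of sections. His main theorem says that the sequence $\|e^v_k\|_\infty$ is unbounded.

That theorem gives no growth rate, and Bowden asks whether the growth is linear. It also leaves the Mitsumatsu–Vogt problem open, because it does not control the base genus. I know of no later progress on either question.

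### New results

Let $\Sigma_h^k$ be the genus $h$ surface with $k$ boundary components. Let $\Delta\in\operatorname{Mod}(\Sigma_h^k)$ be the product of the boundary Dehn twists. For $k=1$ its stable commutator length is $1/2$ [BKM]; see [BK] for $k=2$.

**Theorem A.** *For all $h\ge2$ and $k\ge1$,*
$$\operatorname{scl}(\Delta)\le\frac{5h+7}{5h-5}\qquad\text{and}\qquad \|e^v_k\|_\infty\ge\frac{5h-5}{5h+7}\cdot\frac k4 .$$
*The sequence $\|e^v_k\|_\infty/k$ is non-increasing. Hence $\|e^v_k\|_\infty\sim\lambda_hk$ as $k\to\infty$, where $\frac{5h-5}{4(5h+7)}\le\lambda_h\le\frac12$.*

Let $M(g,h,k)$ be the maximum of $S^2$ over all $k$-multisections of all $\Sigma_h$-bundles over $\Sigma_g$.

**Theorem B.** *There is an absolute constant $c>0$ such that the following hold for all $g,h\ge2$ and $k\ge1$.*

1. *Every multiple $s$ of $2h-2$ with $|s|\le c\,k(g-1)$ is the self-intersection number of a $k$-multisection of the product bundle $\Sigma_g\times\Sigma_h\to\Sigma_g$.*
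2. *$c\,k(g-1)\le M(g,h,k)\le2k(g-1)$.*

*Moreover, each of these product bundles has connected multisections of arbitrarily large self-intersection number.*

Part 1 is optimal apart from the value of $c$. Indeed, in the product $S^2$ is always divisible by $2h-2$, and $|S^2|\le2k(g-1)$ by (1) and Bowden's upper bound. For $g\le1$ and $h\ge2$ one always has $S^2=0$, by [Bow, Proposition 3.2] applied to a finite cover. Thus, for $h\ge2$, the Mitsumatsu–Vogt problem has a negative answer exactly when $g\ge2$.

**Corollary C.** *For every $\varepsilon>0$ and every sufficiently large $H$, there is a $\Sigma_H$-bundle over a closed surface whose total space satisfies $\sigma/\chi>\frac14-\varepsilon$.*

The largest ratio previously known to me is $2/9$, attained by the Kodaira fibrations of Catanese and Rollenske [CR]. For all large fibre genera, the constructions of [BD] and [Mon] give $1/6-o(1)$. In the other direction, Kotschick [Kot] proved $|\sigma|\le\chi/2$, and the preprint [Ham] states $|\sigma|\le\chi/3$. Our bundles are not claimed to be holomorphic.

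We do not determine $\lambda_h$ or the best value of $c$. Section 2 proves Theorem A and Corollary C. Sections 3–5, which are independent of Section 2, prove Theorem B. We write $[x,y]=xyx^{-1}y^{-1}$.

## 2. Linear growth of the norm

Put $G=\operatorname{Mod}(\Sigma_h^k)$. A homogeneous quasimorphism $\phi$ of defect $D(\phi)$ is conjugation invariant, is additive on commuting elements, and satisfies $|\phi([x,y])|\le D(\phi)$.

We use Bavard duality [Bav, Cal] in the following form. If $|\phi(x)|\le2L\,D(\phi)$ for all homogeneous quasimorphisms $\phi$, including homomorphisms, then a power of $x$ lies in $[G,G]$ and $\operatorname{scl}(x)\le L$.

Fix a homogeneous quasimorphism $\phi$ on $G$, with defect $D$. All nonseparating Dehn twists are conjugate in $G$. Let $\tau$ be their common value under $\phi$.

### 2.1. Nonseparating twists

For closed surfaces the next estimate is due to Monden [Mon]. We give a proof that allows boundary.

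**Lemma 2.1.** $|\tau|\le D/(5h-5)$.

*Proof.* View $\Sigma_h$ as a cyclic chain of $h-1$ two-holed tori joined by annuli, and put the $k$ holes in one of the annuli. In the $i$-th torus choose a chain of three curves $a_i,b_i,c_i$. These curves and the boundary curves $d_i,d_i'$ of the torus are all nonseparating. Set
$$A=\prod_i t_{a_i}t_{c_i},\qquad B=\prod_i t_{b_i},\qquad \tau'=(h-1)\tau .$$

The braid relations give $ABAB=BABA$, so $A$ commutes with $BAB$. The chain relation [FM, §4.4] gives $(AB)^4=\prod_i t_{d_i}t_{d_i'}$. Therefore $\phi(A)=2\tau'$, $\phi(B)=\tau'$ and $\phi(ABAB)=\tau'$. It follows that $\phi(AB^2)=\phi(BAB)=-\tau'$, and so
$$D\ge|\phi(AB^2)-\phi(A)-\phi(B^2)|=5|\tau'|.\qquad\square$$

### 2.2. An affine action

We use the classical affine action on a branched cover of the torus. Let $X\to T=\mathbb R^2/\mathbb Z^2$ be a double cover branched at $2h-2$ rational points, so that $X$ has genus $h$. Choose a set $P\subset X$ of $k$ unramified points with rational images.

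A finite index subgroup $\Lambda_0\le SL_2(\mathbb Z)$ acts on $X$, covering its linear action on $T$ and fixing $P$ pointwise. To see this, first take a congruence subgroup fixing the branch points and the image of $P$. A finite index subgroup of it preserves the mod 2 cohomology class defining the cover, so its elements lift to $X$. The lifts fixing $P$ pointwise have finite index among all lifts. They project injectively to $SL_2(\mathbb Z)$, since the deck involution moves the points of $P$.

Let $\widetilde{SL}_2(\mathbb Z)$ and $\widetilde\Lambda_0$ be the preimages of these groups in the universal cover of $SL_2(\mathbb R)$. An element of $\widetilde\Lambda_0$ consists of a homeomorphism of $X$, equal to a linear map $A$ in the flat coordinates around each point of $P$, and a homotopy class of paths from $A$ to the identity. Use this path to isotope the homeomorphism to the identity near $P$. This defines a homomorphism
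$$\Psi:\widetilde\Lambda_0\to G .$$
It sends a generator $\zeta$ of $\pi_1SL_2(\mathbb R)$ to $\Delta^{\pm1}$.

A unipotent matrix $\pi$ has a canonical lift $\tilde\pi$, given by its unipotent one-parameter subgroup.

**Lemma 2.2.** *If $\pi\in\Lambda_0$ is conjugate in $SL_2(\mathbb Z)$ to $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ with $w>0$, then $|\phi(\Psi(\tilde\pi))|\le2w|\tau|$.*

*Proof.* Change coordinates on $T$ so that $\pi$ is this matrix. Cut $T$ along the horizontal circles through the branch points and the image of $P$. This gives annuli of circumference 1 whose heights are rational and sum to 1.

The preimage of an annulus of height $y$ consists of two cylinders of modulus $y$, or one cylinder of modulus $y/2$. Here modulus means height divided by circumference. So the moduli $M_i$ of all the cylinders satisfy $\sum M_i\le2$. Their core curves $\gamma_i$ are nonseparating, because their images in $T$ are nonzero in homology.

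For sufficiently divisible $N$, the map $\pi^N$ fixes the preimages of the circles pointwise. It then twists the $i$-th cylinder $NwM_i$ times. Isotope it through horizontal shears until it is supported in the interiors of the cylinders. During this isotopy its derivatives at $P$ stay upper triangular and unipotent, so they follow the path defining the canonical lift. Hence
$$\Psi(\tilde\pi)^N=\prod_i t_{\gamma_i}^{\pm NwM_i}.$$
These twists commute, and the estimate follows. $\square$

### 2.3. Proof of Theorem A

Choose a finite index subgroup $\Lambda\le\Lambda_0$ contained in the level 3 congruence subgroup. It is torsion free, and its parabolic elements are unipotent. Let $\mu$ be the index of its image in $PSL_2(\mathbb Z)$. We can make $\mu$ arbitrarily large.

Suppose that $\mathbb H^2/\Lambda$ has genus $b$ and $r$ cusps, of widths $w_1,\dots,w_r$. Then
$$2b-2+r=\mu/6,\qquad\sum_j w_j=\mu .$$
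With a suitable orientation, $\Lambda$ has standard generators satisfying $\prod_{i=1}^b[\alpha_i,\beta_i]\prod_{j=1}^r\pi_j=1$, where $\pi_j$ is conjugate to $\left(\begin{smallmatrix}1&w_j\\0&1\end{smallmatrix}\right)$.

There is an isomorphism from $\widetilde{SL}_2(\mathbb Z)$ to the braid group $B_3$ taking the canonical lift of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $\sigma_1$, and a generator $\zeta$ as above to $(\sigma_1\sigma_2)^6$ [Mil, §10]. Lifting the relation and comparing exponent sums gives
$$\prod_{i=1}^b[\tilde\alpha_i,\tilde\beta_i]\prod_{j=1}^r\tilde\pi_j=\zeta^{\mu/12}.$$
Apply $\phi\circ\Psi$ and Lemma 2.2:
$$\frac\mu{12}|\phi(\Delta)|\le(2b+r-1)D+2\mu|\tau|=\Big(\frac\mu6+1\Big)D+2\mu|\tau| .$$
Letting $\mu\to\infty$ and using Lemma 2.1, we obtain
$$|\phi(\Delta)|\le2D+24|\tau|\le2D\cdot\frac{5h+7}{5h-5}.$$
Bavard duality gives the bound on $\operatorname{scl}(\Delta)$.

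An expression of $\Delta^N$ as a product of $g$ commutators defines a $\Sigma_h$-bundle over $\Sigma_g$ with $k$ disjoint sections, each of self-intersection $-N$ for a suitable orientation (see [BKM]). Thus there are such bundles, with $g\ge2$, for which
$$\frac N{g-1}\ge\frac{5h-5}{5h+7}-\varepsilon, \tag{2}$$
for any prescribed $\varepsilon>0$. By (1), $\|e^v_k\|_\infty\ge kN/(4g-4)$. This proves the lower bound.

Finally, restriction to a finite index subgroup preserves the Gromov norm, by transfer. On the pure mapping class group with $k+1$ marked points, $k\,e^v_{k+1}$ is the sum of the pullbacks of $e^v_k$ under the $k+1$ forgetful maps. Hence $k\|e^v_{k+1}\|_\infty\le(k+1)\|e^v_k\|_\infty$. $\square$

### 2.4. Proof of Corollary C

We use the branched cover construction of Atiyah, Kodaira and Hirzebruch. Take a bundle $E\to B$ satisfying (2), with $k$ even, and let $S$ be the union of its sections. Passing to a finite cover of $B$ preserves (2).

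The class in $H^2(E;\mathbb Z/2)$ dual to $S$ vanishes on the fibre. We kill it using the Serre spectral sequence. First pass to a cover on which the monodromy acts trivially on $H^1(\Sigma_h;\mathbb Z/2)$. The mod 2 homology cover of the new base kills the component of the class in $H^1(B;\mathbb Z/2)\otimes H^1(\Sigma_h;\mathbb Z/2)$. What remains is pulled back from the base, and a further double cover kills it.

There is now a double cover $Y\to E$ branched along $S$. It is a surface bundle over $B$ of fibre genus $H=2h-1+k/2$. By [Hir], $\sigma(Y)=2\sigma(E)-S^2/2$, and by [Kot], $|\sigma(E)|\le\chi(E)/2$. Since $\chi(Y)=2(g-1)(k+4h-4)$, we get
$$\frac{\sigma(Y)}{\chi(Y)}\ge\frac{\dfrac{kN}{4(g-1)}-2(h-1)}{k+4h-4}.$$
Fix $h$ large, use (2), and let $k$ run through all large even integers. $\square$

## 3. A commutator estimate in braid groups

The examples above are unions of sections, so their base genus must grow with $k$. Over a fixed base we shall instead combine $n$ parallel copies of the diagonal of $\Sigma_2\times\Sigma_2$ with $n-1$ constant sections. Their intersections are recorded by a braid $\rho_n$. This section supplies the estimate needed to cancel $\rho_n$ with only $O(n)$ extra sheets.

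Use the standard inclusions $B_1\subset B_2\subset\cdots\subset B_\infty$, and regard counterclockwise rotation as positive. We write:

- $x\sqcup y$ for two braids placed side by side;
- $\theta_n\in B_n$ for the full twist, with $\theta_0=1$;
- $s_{a,b}\in B_{a+b}$ for the positive crossing of the first $a$ strands, as a block, with the last $b$;
- $X_{a,b}=s_{a,b}s_{b,a}$ for the braid in which one block circles the other once.

Then $\theta_{a+b}=X_{a,b}(\theta_a\sqcup\theta_b)$. The braid
$$\rho_n=X_{n,n-1}\,\theta_n^{-2}\in B_{2n-1}$$
has exponent sum zero.

**Proposition 3.1.** *One can write $\rho_n=c_1\cdots c_r$, where $c_i$ is a commutator of two elements of $B_{n_i}$, with $n_1\ge\dots\ge n_r$ and $\sum n_i=O(n)$.*

All implied constants in the rest of the paper are absolute.

### 3.1. Cost

Consider the free abelian group on symbols $\langle x\rangle$, $x\in B_\infty$. It contains two kinds of weighted elements:

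- *triangles* $\langle x\rangle+\langle y\rangle-\langle xy\rangle$ with $x,y\in B_N$, of weight $N$;
- *squares* $q_j=\langle s_{2^j,2^j}\rangle$ with $j\ge0$, of weight $2^j$.

The *cost* of an element is the least total weight of an expression of it as a sum of triangles, squares and their negatives. Cost is subadditive. We write $\xi=\eta+O(N)$ if $\xi-\eta$ has cost $O(N)$.

The following rule needs only triangles, and we use it without further comment. If $x\in B_N$ is a product of $r\ge1$ conjugates in $B_N$ of elements $x_i^{\pm1}\in B_N$, then
$$\langle x\rangle=\sum_i\pm\langle x_i\rangle+O(rN).$$

**Lemma 3.2.** *Suppose that $x$ has exponent sum zero and $\langle x\rangle$ has cost $L$. Then $x=c_1\cdots c_r$, where $c_i$ is a commutator in $B_{n_i}$, with $n_1\ge\dots\ge n_r$ and $\sum n_i=O(L)$.*

*Proof.* We first remove the squares. Let $\sum m_jq_j$ be their contribution to an expression of weight $L$. Taking exponent sums gives $\sum m_j4^j=0$. Hence the numbers $d_j=4^{-j-1}\sum_{i\le j}m_i4^i$ are integers, and they vanish for large $j$. They satisfy
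$$\sum_j m_jq_j=\sum_jd_j(4q_j-q_{j+1}),\qquad\sum_j2^j|d_j|\le\frac12\sum_j2^j|m_j|\le\frac L2 .$$
The braid $s_{2a,2a}$ is a product of four conjugates of $s_{a,a}$ in $B_{4a}$. So $4q_j-q_{j+1}$ is a signed sum of triangles of total weight $O(2^j)$. We conclude that
$$\langle x\rangle=\sum_{i=1}^l\pm t_i,$$
where the $t_i$ are triangles of weights $w_1\ge\dots\ge w_l$, and $\sum w_i=O(L)$.

Fix a total order on the set $B_\infty$, and define $\Pi(\sum m_y\langle y\rangle)=\prod y^{m_y}$, with the product taken in that order. Put $\xi_i=\sum_{j\ge i}\pm t_j$. Then $\Pi(\xi_1)=x$ and $\Pi(\xi_{l+1})=1$, and $\xi_i$ involves only elements of $B_{w_i}$.

Among sums involving only elements of $B_{w_i}$, changing the coefficient of $\langle y\rangle$ by $\pm1$ multiplies $\Pi$ on the left by a $B_{w_i}$-conjugate of $y^{\pm1}$. Hence $\Pi(\xi_i)\Pi(\xi_{i+1})^{-1}$ is a product of conjugates of three elements of $B_{w_i}$ whose product is 1. Since $zyz^{-1}=[z,y]y$, it is a product of three commutators in $B_{w_i}$. Multiply these expressions for $i=1,\dots,l$. $\square$

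**Lemma 3.3.** $\langle s_{a,b}\rangle=O(a+b)$ *for $a+b\ge1$.*

*Proof.* The braid $s_{a,b}$ is conjugate to $s_{b,a}$ by the half twist. Also, $s_{a+a',b}$ is a product of conjugates of $s_{a,b}$ and $s_{a',b}$. Thus $\langle s_{a,b}\rangle$ is symmetric and biadditive, up to a cost proportional to the number of strands.

For $N$ a power of 4, let $F(N)$ be the largest cost of $\langle s_{a,b}\rangle$ with $a,b\le N$. Then $F(1)\le1$. Given $a,b\le4N$, write
$$a=\alpha N+a',\qquad b=\beta N+b',\qquad\alpha b'+\beta a'=\gamma N+c',$$
with $0\le a',b',c'<N$. Here $\alpha,\beta\le4$ and $\gamma\le8$. Boundedly many uses of symmetry and biadditivity give
$$\langle s_{a,b}\rangle=(\alpha\beta+\gamma)\langle s_{N,N}\rangle+\langle s_{N,c'}\rangle+\langle s_{a',b'}\rangle+O(N).$$
Since $\langle s_{N,N}\rangle$ is a square, $F(4N)\le2F(N)+O(N)$. Therefore $F(N)=O(N)$. $\square$

In particular,
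$$\langle\theta_{a+b}\rangle=\langle\theta_a\rangle+\langle\theta_b\rangle+O(a+b). \tag{3}$$
The rotation $\delta_n$ of $n$ points on a circle by one step is conjugate to $s_{1,n-1}$, and $\delta_n^n=\theta_n$. So
$$\langle\delta_n^j\rangle=O(n^2)\quad(0\le j\le n),\qquad\langle\theta_n\rangle=O(n^2). \tag{4}$$
Iterating (3) gives only $\langle\theta_n\rangle=O(n\log n)$. We now remove the logarithm.

### 3.2. Rotating concentric circles

Fix $n$, and consider the configuration
$$\Omega_m=\{\,j\,e^{2\pi i(l+1/2)/n}:1\le j\le m,\ 0\le l<n\,\}\subset\mathbb C .$$
Identify the braid group based at $\Omega_m$ with $B_{mn}$, using any path of configurations. For $a\in\mathbb Z^m$, let $R(a)$ be the braid that rotates the circle of radius $j$ through the angle $2\pi a_j/n$, for each $j$. Write $|a|=\sum a_j$.

The map $R$ is a homomorphism, and $R(n,\dots,n)=\theta_{mn}$. Appending zeros to $a$ only adds idle outer strands and conjugates the braid. The next lemma handles zeros at the beginning.

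**Lemma 3.4.** *If $a\in\{0,\dots,2n\}^m$, then $\langle R(0^m,a)\rangle=\langle R(a)\rangle+O(mn)$.*

*Proof.* By additivity we may assume that $0\le a_j\le n$. Choose a continuous function $\varphi:[0,\infty)\to[0,2\pi]$ that vanishes at $0$ and on $[m+1,\infty)$, with $\varphi(j)=2\pi a_j/n$ for $1\le j\le m$. Put $f_t(z)=e^{it\varphi(|z|)}z$, and consider the square of configurations
$$f_t(\Omega_m\cup\{s\}),\qquad0\le t\le1,\quad0\le s\le m+1 .$$

The side $s=0$ is $R(a)$ with an idle point at the centre. The side $s=m+1$ is $R(a)$ with an idle point outside all the circles. The square shows that the first braid is the product of a conjugate of the second and a push of the extra point. The push goes out along the positive real axis and returns along the image of that axis under $f_1$.

This loop bounds the region $\{re^{i\vartheta}:0\le r\le m+1,\ 0\le\vartheta\le\varphi(r)\}$. After a small perturbation it is simple, and it encloses exactly $a_j$ points of the $j$-th circle.

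Now replace the extra point by a tiny cluster of $mn$ points, moving by translations. We find that $R(0^m,a)$ is a product of conjugates of $R(a)$ and $X_{mn,|a|}$ in $B_{2mn}$. Apply Lemma 3.3. $\square$

Call $a\in\mathbb Z^m$ *admissible* if it is non-increasing, $0\le a_m<n$, and $a_1-a_m\le n$.

**Lemma 3.5.** *If $m$ is a power of 2 and $a\in\mathbb Z^m$ is admissible, then*
$$\langle R(a)\rangle=\langle\theta_{|a|}\rangle+O(mn+n^2).$$

*Proof.* The case $m=1$ follows from (4).

Let $a=(b,b')$ be admissible of length $2m$, where $b$ and $b'$ have length $m$. All entries lie in $[0,2n]$. The sequence $b+b'$ is non-increasing, its first and last entries differ by at most $n$, and its last entry is less than $3n$. Thus
$$b+b'=a'+t(n,\dots,n),$$
with $a'$ admissible of length $m$ and $t\in\{0,1,2\}$. Lemma 3.4 and (3) give
$$\langle R(a)\rangle=\langle R(a')\rangle+t\langle\theta_{mn}\rangle+O(mn),$$
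$$\langle\theta_{|a|}\rangle=\langle\theta_{|a'|}\rangle+t\langle\theta_{mn}\rangle+O(mn).$$
Subtract and iterate. The errors form a geometric series. $\square$

### 3.3. The full twist has linear cost

**Lemma 3.6.** $\langle\theta_N\rangle=O(N)$.

*Proof.* For $m\ge1$, put
$$n=2m+1,\qquad d=\frac{m(m+1)}2,\qquad K=4d=\frac{n^2-1}2,$$
and let $U=R(m,m-1,\dots,1)\in B_{mn}\subset B_K$. Append zeros to make the length a power of 2. Lemma 3.5 gives
$$\langle U\rangle=\langle\theta_d\rangle+O(d). \tag{5}$$

The group $PSL_2(\mathbb Z)$ acts on the sphere $(\mathbb R^2/n\mathbb Z^2)/\{\pm1\}$. It fixes the image of $0$ and permutes the $K$ other images of integer points. The mapping class group of a sphere with one distinguished point and $K$ further unordered points is $B_K/Z$, where $Z$ is generated by $\theta_K$. We obtain a homomorphism $PSL_2(\mathbb Z)\to B_K/Z$.

We compute the image of the shear $(x,y)\mapsto(x+y,y)$. The sphere is the cylinder $(\mathbb R/n\mathbb Z)\times[0,n/2]$ with both boundary circles folded to arcs. The arc $y=0$ is fixed pointwise, and contains the distinguished point and $m$ other marked points. Its complement is a disc containing the nested circles $y=1,\dots,m$, of which $y=m$ is innermost. The circle $y=j$ carries $n$ marked points and is rotated by $j$ steps. There are no other marked points. So the image of the shear is conjugate to the class of $U^{\pm1}$.

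In $PSL_2(\mathbb Z)$, both the shear and its inverse are products of an element of order 2 and an element of order 3. Choosing lifts, we can write
$$U=xy,\qquad x^2=\theta_K^{\,i},\qquad y^3=\theta_K^{\,j},\qquad i\in\{0,1\},\ j\in\mathbb Z .$$

One step of the $l$-th circle from the centre has exponent sum $(2l-1)n-1$, since its $n$-th power is conjugate to $\theta_{ln}\theta_{(l-1)n}^{-1}$. Hence $U$ has exponent sum
$$\sum_{l=1}^m(m+1-l)\big((2l-1)n-1\big)=\frac{m(m+1)(n^2-3)}6=\frac{K(K-1)}6 .$$
As $\theta_K$ has exponent sum $K(K-1)$, we get $3i+2j=1$. So $i=1$ and $j=-1$. Using (3),
$$6\langle U\rangle=3\langle x^2\rangle+2\langle y^3\rangle+O(d)=\langle\theta_K\rangle+O(d)=4\langle\theta_d\rangle+O(d).$$
Comparing with (5) gives $2\langle\theta_d\rangle=O(d)$. By (3), $\langle\theta_{m(m+1)}\rangle=O(m^2)$.

Finally, write an arbitrary $N\ge2$ as $m(m+1)+r$ with $0\le r\le2m+1$. Then (3) and (4) give $\langle\theta_N\rangle=O(N+r^2)=O(N)$. $\square$

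*Proof of Proposition 3.1.* Lemmas 3.3 and 3.6 give $\langle\rho_n\rangle=O(n)$. Apply Lemma 3.2. $\square$

## 4. Multisections over a base of genus two

The next lemma adapts the commutator compression trick of Burago, Ivanov and Polterovich [BIP] to blocks of decreasing size.

**Lemma 4.1.** *Let $\rho'\in B_{2n-1}$ be conjugate to $\rho_n$. There are $K=O(n)$ and $f,f',p,p'\in B_K$ such that*
$$[f,f']\,\rho'\,[p,p']=1,$$
*and $f,f'$ are braids on the last $K-(2n-1)$ strands.*

*Proof.* Conjugation by $B_{2n-1}$ fixes braids on the remaining strands, so we may take $\rho'=\rho_n$. Write $\rho_n=c_1\cdots c_r$ as in Proposition 3.1, increasing $n_1$ if necessary so that $n_1\ge2n-1$. Put $y_i=c_i\cdots c_r\in B_{n_i}$ and $y_{r+1}=1$.

After the first $2n-1$ strands, place consecutive blocks $I_0,I_1,\dots,I_r$ of sizes $n_1,n_1,n_2,\dots,n_r$. Let $K$ be the total number of strands, and write $z^{(i)}$ for the copy of a braid $z$ on $I_i$.

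The braid $\rho_n^{-1}\rho_n^{(0)}$ is a commutator on the strands preceding $I_1$, since the two copies of $\rho_n$ are conjugate there. A product of commutators from pairwise commuting subgroups is a single commutator. Hence
$$\rho_n^{-1}\rho_n^{(0)}\prod_{i=1}^r(c_i^{-1})^{(i)}=[p,p']$$
for some $p,p'\in B_K$. Since $c_i^{-1}=y_{i+1}y_i^{-1}$, we have
$$\rho_n[p,p']=\Big(\prod_{i=1}^ry_i^{(i-1)}\Big)\Big(\prod_{i=1}^ry_i^{(i)}\Big)^{-1}.$$
Both products consist of $y_1,\dots,y_r$ placed side by side, together with idle strands. They are therefore conjugate in the braid group of $I_0\cup\dots\cup I_r$. So the right side is a commutator in that group. Take $[f,f']$ to be its inverse. $\square$

A $k$-multisection of $\Sigma_g\times\Sigma_h$ is the same as a smooth map from $\Sigma_g$ to the unordered configuration space $C_k(\Sigma_h)$. Continuous maps suffice, since they can be smoothed. Call the degree $d$ of the projection $S\to\Sigma_h$ the *fibre degree* of $S$. The normal bundle of $S$ is pulled back from $T\Sigma_h$, so
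$$S^2=(2-2h)\,d. \tag{6}$$

**Proposition 4.2.** *There is an absolute constant $C_0\ge1$ with the following property. If $n\ge1$, $h\ge2$ and $k\ge C_0n(h-1)$, then $\Sigma_2\times\Sigma_h$ has a $k$-multisection of fibre degree $n$ that is disjoint from a section with trivial normal bundle. For $n=1$, it suffices that $k\ge h-1$.*

*Proof.* We first treat the fibre $\Sigma=\Sigma_2$.

**Step 1: four sections.** Choose simple loops $a_1,b_1,a_2,b_2$, based at $v$, that cut $\Sigma$ into an octagon with positively oriented boundary $[a_1,b_1][a_2,b_2]$. Identify $a_1$ with $\mathbb R/\mathbb Z$, with $v=0$, and give a neighbourhood of $a_1$ a flat product metric. Extend the metric to $\Sigma$. We arrange that the edges are straight near $v$, and that the corner at which the boundary word starts has angle less than $\pi$.

Let $u:\Sigma\to a_1$ be a retraction sending $b_1,a_2,b_2$ to $0$. It exists because the boundary word maps to a loop of degree zero. Choose a small $\epsilon>0$, and then a point $q$ inside the starting corner, much closer to $v$ than $\epsilon$. Define four maps $\Sigma\to\Sigma$:
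$$P(z)=z,\qquad Q(z)=q,\qquad R(z)=u(z)+\epsilon,\qquad W(z)=u(z)+2\epsilon .$$
Their values are distinct whenever $z\ne q$. Indeed, $R$ and $W$ take values in $a_1$, and $u$ is the identity there.

Let $\lambda$ be a small loop based at $v$ that stays in the starting corner, follows the segment $vq$, and circles $q$ once counterclockwise. Let $\Sigma'$ be the complement of the open disc it bounds. Let $o$ be the centre of the octagon.

**Step 2: parallel copies.** Choose a unit vector field $V$ on $\Sigma\setminus\{q\}$ that is the positive tangent field along $a_1$. This is possible because $\Sigma\setminus\{q\}$ deformation retracts onto the four loops. By Poincaré–Hopf, $V$ has index $-2$ at $q$.

Take $K$ from Lemma 4.1. Replace $P(z),Q(z),R(z),W(z)$ by very short rows of equally spaced points, of sizes
$$n,\qquad n-1,\qquad n,\qquad K-(2n-1)+1 .$$
The row at $P(z)$ points in the direction $V(z)$, the row at $Q(z)$ is constant, and the other two rows point along $a_1$. We keep the names $P,Q,R,W$ for these clusters. This defines a map
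$$F:\Sigma'\to C_{k_0}(\Sigma),\qquad k_0=K+n+1=O(n).$$

Let $\alpha_1,\beta_1,\alpha_2,\beta_2,\rho$ be the images under $F$ of $a_1,b_1,a_2,b_2,\lambda$. These loops of configurations avoid $o$, and we regard them as elements of
$$\mathcal B=\pi_1\big(C_{k_0}(\Sigma\setminus\{o\}),F(v)\big).$$
Put $\omega=[\alpha_1,\beta_1][\alpha_2,\beta_2]$.

At the base configuration, $P,Q,R$ are the vertices of a small triangle, and $W$ lies beyond $R$ on the line $PR$. Let $H_{QRW}\le\mathcal B$ be the subgroup of braids supported in a thin disc around the polygonal path $QRW$. Define $H_{PRW},H_{PQ},H_{QR},H_{PR}$ and $H_W$ in the same way. We record four facts.

**(a)** *$\alpha_1$ commutes with $H_{PRW}$.* Along $a_1$, the disc containing $P,R,W$ is translated rigidly, and it avoids $Q$.

**(b)** *$\beta_1,\alpha_2,\beta_2$ commute with $H_{QRW}$.* Along these loops only $P$ moves, and it avoids the disc containing $Q,R,W$.

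**(c)** *$\rho$ is a copy of $\rho_n$ in $H_{PQ}$.* Along $\lambda$, the cluster $P$ circles $Q$ once while its direction turns $-2$ times. The clusters $R$ and $W$ make only small null-homotopic translations.

**(d)** *$\omega\rho^{-1}$ bounds a disc in $C_{k_0}(\Sigma)$ over which the points pass through $o$ with total degree $n$.* The disc is given by $F$ on the octagon with the interior of $\lambda$ removed. Each point of $P$ contributes $+1$, and the other points miss $o$.

**Step 3: cancelling $\rho$.** Let $w_0\in H_{PR}$ exchange the clusters $P$ and $R$ by a half twist. For one of the two directions of twisting, the side $PQ$ of the triangle is carried to the side $RQ$. So we can choose $w_0$ such that
$$\rho'=w_0\rho w_0^{-1}$$
is a copy of a conjugate of $\rho_n$ in $H_{QR}$.

Apply Lemma 4.1 in the disc containing $Q,R,W$, leaving the last point of $W$ idle. We obtain $f,f'\in H_W$ and $p,p'\in H_{QRW}$ with $[f,f']\rho'[p,p']=1$. Set
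$$w=w_0f^{-1}\in H_{PRW},\qquad y=(\rho')^{-1}f'\in H_{QRW},\qquad x=w^{-1}yw .$$
Since $H_W$ commutes with $w_0$ and $\rho$, we have $x=\rho^{-1}ff'f^{-1}$. Therefore
$$x\rho\,y^{-1}[p,p']=[f,f']\rho'[p,p']=1. \tag{7}$$

By (a) and (b),
$$[x\alpha_1,\beta_1w]=x\alpha_1\beta_1\alpha_1^{-1}(wx^{-1}w^{-1})\beta_1^{-1}=x[\alpha_1,\beta_1]y^{-1},$$
$$[\alpha_2p,\beta_2p']=[\alpha_2,\beta_2][p,p'].$$
Using (b) again and then (7), we obtain the following identity in $\mathcal B$:
$$[x\alpha_1,\beta_1w]\,[\alpha_2p,\beta_2p']=x\,\omega\,y^{-1}[p,p']=x\,(\omega\rho^{-1})\,x^{-1}. \tag{8}$$

Map the four standard loops of $\Sigma_2$ to $x\alpha_1$, $\beta_1w$, $\alpha_2p$ and $\beta_2p'$. By (8), the boundary of the 2-cell is freely homotopic to $\omega\rho^{-1}$ through configurations avoiding $o$. Fill it using this homotopy and the disc in (d). The result is a map $\Sigma_2\to C_{k_0}(\Sigma)$ of fibre degree $n$.

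**Step 4: other fibres and degrees.** The last point of $W$ traces out a component of this multisection. That component is the graph of a map $\Sigma_2\to\Sigma$ whose image on fundamental groups is generated by $a_1$. In particular, the map has degree zero.

Take a connected cyclic cover $\Sigma_h\to\Sigma$ of degree $h-1$ in which $a_1$ lifts. The preimage of our multisection in $\Sigma_2\times\Sigma_h$ has degree $(h-1)k_0$ and fibre degree $n$. The graph just described lifts to a component that is a section with trivial normal bundle. Adding parallel copies of it gives every degree $k\ge(h-1)k_0$, and one more copy gives the disjoint section. Since $k_0=O(n)$, this proves the first assertion.

For $n=1$, take instead the preimage of the diagonal. It has degree $h-1$, and it is disjoint from a lift of the graph of the map $R$ of Step 1. Add parallel copies of that lift. $\square$

## 5. Proof of Theorem B

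Set $c=1/(2C_0)$.

**Part 1.** Fix $h$ and $k$. Call a pair $(g,d)$ *realised* if $\Sigma_g\times\Sigma_h$ has a $k$-multisection of fibre degree $d$. All pairs $(g,0)$ are realised. Reversing the orientation of the base changes the sign of $d$. Realised pairs can be added, by taking connected sums of maps to $C_k(\Sigma_h)$. By (6), it suffices to realise $(g,d)$ when
$$0<(2h-2)d\le c\,k(g-1).$$

Suppose first that $k\ge h-1$. Put
$$n_0=\max\Big\{1,\Big\lfloor\frac k{C_0(h-1)}\Big\rfloor\Big\}\ge\frac k{2C_0(h-1)} .$$
Proposition 4.2 realises $(2,n)$ for $1\le n\le n_0$. Since $d\le n_0(g-1)/2\le n_0\lfloor g/2\rfloor$, the pair $(g,d)$ is realised.

Now suppose that $k<h-1$, and write $h-1=kl+r$ with $l\ge1$ and $0\le r<k$. Take a $k$-sheeted cover $\pi:\Sigma_{kl+1}\to\Sigma_{l+1}$. Then $z\mapsto\pi^{-1}(z)$ is a $k$-multisection of $\Sigma_{l+1}\times\Sigma_{kl+1}$ of fibre degree 1.

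Let $D$ be a small disc in the base, with preimages $D_1,\dots,D_k$. Replace $D$ and $D_1,\dots,D_r$ by copies of a one-holed torus. Over the new part of the base, let the $i$-th sheet map identically onto the $i$-th new torus if $i\le r$, and collapse onto $D_i$ if $i>r$. The sheets remain disjoint, the fibre degree remains 1, and the fibre now has genus $h$.

Thus $(l+2,1)$ is realised. Since
$$d(l+2)\le\frac{3d(h-1)}k\le\frac32\,c\,(g-1)\le g,$$
so is $(g,d)$.

**Part 2.** The upper bound follows from (1) and $\|e^v_k\|_\infty\le k/2$.

For the lower bound, apply Proposition 4.2 with fibre genus 2 and the corresponding $n_0$. After reversing the orientation of the base, we get a $k$-multisection of $\Sigma_2\times\Sigma_2$ with $S^2=2n_0\ge ck$. It is disjoint from a section with trivial normal bundle. Replace a tubular neighbourhood $\Sigma_2\times D^2$ of that section by $\Sigma_2\times\Sigma^1_{h-2}$. This changes the fibre genus to $h$ and does not affect $S^2$. Finally, pull back along a $(g-1)$-sheeted cover $\Sigma_g\to\Sigma_2$, which multiplies $S^2$ by $g-1$.

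**Connected multisections.** The components of a multisection are disjoint, so those of positive self-intersection are linearly independent in homology. In $\Sigma_g\times\Sigma_h$ there are at most $b_2=4gh+2$ of them. Hence, if $S^2>0$, some component has self-intersection at least $S^2/(4gh+2)$. By Part 1 this is unbounded as $k\to\infty$. $\square$
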